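\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{observation}[thm]{Observation}
\newtheorem*{definition*}{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{claim}{Claim}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\Measuring}{\textsf{Measuring}}
\newcommand{\res}{\!\upharpoonright\!}

\begin{document}

\title{Parametrized Measuring and Martin's Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 \emph{Mathematics Subject Classification:}
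Primary 03E05, 03E35; Secondary 03E50, 03E57.}

\thanks{\emph{Key words and phrases.} Measuring, Strong Measuring, Martin's Axiom, iterated forcing, large continuum}

\begin{abstract}
We prove that Moore's Measuring principle does not imply Strong Measuring in the presence of Martin's Axiom, which answers a question of Asper\'o and Krueger. No large cardinals are needed. Given a supercompact cardinal, Martin's Axiom can be strengthened to the forcing axiom for $\omega$-proper posets. The proof uses a preservation theorem for iterations of proper forcings in which Cohen coordinates are interleaved with finite support. We also prove that Strong Measuring for clopen sets is consistent with Martin's Axiom and an arbitrarily large continuum.
\end{abstract}

\maketitle

Guessing principles for clubs of $\omega_1$ mark one of the basic differences between Martin's Axiom (\textsf{MA}) and the Proper Forcing Axiom. A club added by a c.c.c.\ forcing contains an old club, so \textsf{MA} cannot refute Club Guessing. The Proper Forcing Axiom refutes it in a very strong way, which was isolated by J.\ T.\ Moore (\cite{EMM}).

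Let $D\subseteq\omega_1$ be a club, $\delta$ a limit point of $D$, and $c\subseteq\delta$. Then $D\cap\delta$ \emph{measures} $c$ if some final segment of $D\cap\delta$ lies inside $c$ or inside $\delta\setminus c$. The following principles come from \cite{FNR} and \cite{AK}.

\begin{definition*}
Let $\vec{\mathcal C}=\langle\mathcal C_\delta:\delta\in\omega_1\cap\Lim\rangle$, where $\mathcal C_\delta$ is a family of closed subsets of $\delta$. A club $D$ \emph{measures} $\vec{\mathcal C}$ if $D\cap\delta$ measures each member of $\mathcal C_\delta$, for each limit point $\delta$ of $D$. The principle $\Measuring_\lambda$ says that such a club exists whenever $|\mathcal C_\delta|\le\lambda$ for all $\delta$. \emph{Measuring} is $\Measuring_1$. \emph{Strong Measuring} says that such a club exists whenever $|\mathcal C_\delta|<2^\omega$ for all $\delta$.
\end{definition*}

Asper\'o and Krueger derived Strong Measuring from \textsf{BPFA}, and also from the Mapping Reflection Principle together with \textsf{MA} for $\sigma$-centered posets (\cite[Section 3]{AK}). In their argument \textsf{MA} serves to replace many sets by one, and they asked whether Measuring and Strong Measuring are in fact equivalent under \textsf{MA} (\cite[Question 4.5]{AK}). Our main result is that they are not.

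\begin{thmA}
If \textsf{ZFC} is consistent, then it is consistent that \textsf{MA}, $2^\omega=\omega_2$, and Measuring hold, while $\Measuring_{\omega_1}$ fails for a sequence of families of clopen sets. Relative to a supercompact cardinal, Measuring and this failure of $\Measuring_{\omega_1}$ are consistent with the forcing axiom for $\omega$-proper posets.
\end{thmA}

Much of the interest in these principles comes from Moore's question whether Measuring bounds the continuum. A proof that it does not appeared in \cite{AMlarge} and was later retracted. Asper\'o and Golshani present a model of Measuring with large continuum in \cite{AG}. Their theorem provides Martin's Axiom only for posets of size $\omega_1$, and it does not address families of $\omega_2$ or more sets. The consistency of Strong Measuring with large continuum was announced in \cite{AK}, but we know of no published proof. Other parametrized failures of club guessing were shown to be consistent with \textsf{MA} and large continuum by Asper\'o and Mota (\cite{AMgen}).

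Let \emph{Clopen Strong Measuring} be Strong Measuring restricted to families $\mathcal C_\delta$ of clopen subsets of $\delta$. The bound on the size of the families is still the best possible, since the counterexample in \cite[Proposition 2.5]{AK} consists of clopen sets.

\begin{thmB}
Assume $V=L$, and let $\kappa\ge\omega_2$ be regular. There is a proper $\omega_2$-c.c.\ forcing which forces \textsf{MA}, $2^\omega=\kappa$, Clopen Strong Measuring, and Very Weak Club Guessing.
\end{thmB}

Very Weak Club Guessing contradicts Measuring (\cite[Proposition 2.8]{AK}). So under \textsf{MA} and $2^\omega=\omega_2$, neither of Measuring and Clopen Strong Measuring implies the other. We have not been able to decide whether Measuring itself is consistent with \textsf{MA} and $2^\omega>\omega_2$.

\section{Background}

A set $M$ is \emph{suitable} if it is a countable elementary substructure of $H(\theta)$ for a regular $\theta>\omega_1$. Its \emph{height} is $\delta_M:=M\cap\omega_1$. We assume the basic theory of proper forcing, as in \cite{abraham}. In particular, an $(M,\p)$-generic condition forces that $M[\dot G]$ is suitable and $M[\dot G]\cap V=M$.

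A forcing $\q$ is \emph{$\omega$-proper} if for all large regular $\lambda$, whenever $M_0\in M_1\in\cdots$ are countable elementary substructures of $H(\lambda)$ with $\q\in M_0$, every $p\in\q\cap M_0$ has an extension which is $(M_n,\q)$-generic for all $n$. All c.c.c.\ forcings and all countably closed forcings are $\omega$-proper. The \emph{forcing axiom} for a class of posets refers to $\omega_1$ many dense sets. We write $\Fn(\omega_1,\omega)$ for the poset of finite partial functions from $\omega_1$ to $\omega$.

A \emph{ladder system} is a sequence $\vec e=\langle e_\delta:\delta\in\omega_1\cap\Lim\rangle$, where $e_\delta:\omega\to\delta\setminus\{0\}$ is increasing and cofinal. It is \emph{club guessing} if every club contains the range of some $e_\delta$. Such a system exists under $\diamondsuit$. \emph{Very Weak Club Guessing} says that for some ladder system, every club meets the range of some $e_\delta$ in an infinite set.

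A ladder system partitions each $\delta$ into the clopen intervals $I^\delta_0:=[0,e_\delta(0)]$ and $I^\delta_{n+1}:=(e_\delta(n),e_\delta(n+1)]$. The \emph{trace} of $X\subseteq\omega_1$ at $\delta$ is
$$
\tr_\delta(X):=\{n<\omega: X\cap I^\delta_n\ne\emptyset\}.
$$
Since the intervals are open, a set and its closure have the same trace.

We will use the standard forcing for Measuring (see \cite{EMM} and \cite{FNR}). Let $\vec c=\langle c_\delta:\delta\in\omega_1\cap\Lim\rangle$, where $c_\delta$ is closed in $\delta$. A condition in $\q_{\vec c}$ is a pair $(x,E)$, where $E\subseteq\omega_1$ is a club and $x\subseteq\omega_1$ is a closed bounded set such that $x\cap\eta$ measures $c_\eta$ for every limit point $\eta$ of $x$. Let $(y,F)\le(x,E)$ if $y$ end-extends $x$, $F\subseteq E$, and $y\setminus x\subseteq E$. If a filter contains conditions with arbitrarily high first components, then the union of its first components is a club which measures $\vec c$.

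\section{Traces of Clubs and Admissible Forcings}

For Sections 2--4, fix a ladder system $\vec e$ and a sequence $\vec a=\langle a_i:i<\omega_1\rangle$ of infinite subsets of $\omega$ such that for $i<j$, $a_i\setminus a_j$ is finite and $a_j\setminus a_i$ is infinite. The same $\vec e$ and $\vec a$ are used in all generic extensions. In these sections, suitable sets are assumed to contain $\vec e$ and $\vec a$, and isomorphisms between suitable sets are assumed to fix them.

The counterexample to $\Measuring_{\omega_1}$ will be the sequence $\vec{\mathcal A}$ given by
$$
\mathcal A_\delta:=\Big\{\bigcup_{n\in a_j}I^\delta_n: j<\omega_1\Big\}.
$$
Each member of $\mathcal A_\delta$ is clopen and cofinal in $\delta$.

\begin{definition}
A set $z\subseteq\omega$ is \emph{large} if for every $i<\omega_1$ there is $j>i$ such that $z\cap(a_j\setminus a_i)$ is infinite. A suitable set $M$ is \emph{good} if $\tr_{\delta_M}(E)$ is large for every club $E\subseteq\omega_1$ in $M$.
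\end{definition}

Largeness is absolute between models with the same $\omega_1$. Cofinite sets are large, and so are supersets of large sets. If $z_0\cup z_1$ is large, then so is $z_0$ or $z_1$. Indeed, if $z_0$ and $z_1$ fail the definition at $i_0$ and $i_1$, then their union fails it at $\max\{i_0,i_1\}$. The witness $j$ can always be increased. Hence, given $i$ and countably many large sets, a single $j$ works for all of them. Finally, if $M$ is good, then by taking closures, every unbounded subset of $\omega_1$ in $M$ has a large trace at $\delta_M$.

\begin{lemma}\label{unmeasured}
A club which belongs to a good set does not measure $\vec{\mathcal A}$.
\end{lemma}

\begin{proof}
Let $D\in M$ be a club, where $M$ is good, and let $\delta:=\delta_M$. Then $\delta$ is a limit point of $D$, and $z:=\tr_\delta(D)$ is large. Fix $j$ such that $z\cap a_j$ is infinite. By largeness at $j$, $z\setminus a_j$ is infinite as well. So $D$ meets both $\bigcup_{n\in a_j}I^\delta_n$ and its complement cofinally in $\delta$.
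\end{proof}

\begin{lemma}\label{goodexist}
If $\vec e$ is club guessing, then for every regular $\theta>\omega_1$, every member of $H(\theta)$ belongs to a good $M\prec H(\theta)$.
\end{lemma}

\begin{proof}
Let $\langle M_\xi:\xi<\omega_1\rangle$ be a continuous $\in$-chain of countable elementary substructures of $H(\theta)$ containing the given set. Fix $\delta$ such that the range of $e_\delta$ is contained in the club $\{\xi:\delta_{M_\xi}=\xi\}$. Then $M_\delta$ has height $\delta$. A club in $M_\delta$ belongs to $M_{e_\delta(n)}$ for all but finitely many $n$, and for these $n$ it contains $e_\delta(n)$. So its trace is cofinite.
\end{proof}

We need to be able to build large sets one point at a time. Let (S) be the following statement, which is a form of the selectivity of Mathias's happy families (\cite{mathias}).
\begin{itemize}
\item[(S)] For every family $\langle Z_t:t\in\omega^{<\omega}\rangle$ of large sets, there is $x\in\omega^\omega$ with large range such that $x(n)\in Z_{x\upharpoonright n}$ for all $n$.
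\end{itemize}

\begin{lemma}\label{selection}
Suppose that every real belongs to an inner model $W$ with the correct $\omega_1$ such that $\vec a\in W$ and there is a Cohen real over $W$. Then \textup{(S)} holds. In particular, $\Fn(\omega_1,\omega)$ forces \textup{(S)}.
\end{lemma}

\begin{proof}
Fix such a model $W$ containing $\langle Z_t:t\in\omega^{<\omega}\rangle$. Let $T$ be the countable tree of all $t$ with $t(n)\in Z_{t\upharpoonright n}$ for all $n<|t|$, and let $x$ be a branch of $T$ which is generic over $W$. Given $i$, fix $j$ such that every $Z_t\cap(a_j\setminus a_i)$ is infinite. For each $m$, the set of nodes which take a value in $a_j\setminus a_i$ above $m$ is dense in $T$ and belongs to $W$. So the range of $x$ meets $a_j\setminus a_i$ in an infinite set.
\end{proof}

\begin{lemma}\label{chain}
Assume \textup{(S)}. Let $M$ be suitable with height $\delta$, let $\lambda>\omega_1$ be regular with $H(\lambda)\in M$, and let $y\in M\cap H(\lambda)$. Suppose that $O\subseteq\delta$ meets every club in $M$. Then there are countable elementary substructures $M_0\in M_1\in\cdots$ of $H(\lambda)$ with $y\in M_0$, $\bigcup_nM_n=M\cap H(\lambda)$, and $\delta_{M_n}\in O$ for all $n$.

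If $\tr_\delta(O\cap E)$ is large for every club $E\in M$, then we can also arrange that $\{\delta_{M_n}:n<\omega\}$ has a large trace at $\delta$.
\end{lemma}

\begin{proof}
Enumerate $M\cap H(\lambda)$ as $\langle y_n:n<\omega\rangle$. We define $N_t\in M$ and $Z_t\subseteq\omega$ by recursion on $t\in\omega^{<\omega}$, starting with $N_\emptyset:=\emptyset$. Let $\mathcal N_t$ be the set of countable $N\prec H(\lambda)$ containing $y$, $y_{|t|}$, and $N_t$. The set of heights of members of $\mathcal N_t$ contains a club $E_t\in M$. Let $Z_t:=\tr_\delta(O\cap E_t)$, which is non-empty. For $k\in Z_t$, use elementarity to choose $N_{t^\frown k}\in\mathcal N_t\cap M$ with height in $O\cap I^\delta_k$. For other $k$, choose any member of $\mathcal N_t\cap M$.

If $x(n)\in Z_{x\upharpoonright n}$ for all $n$, then the sets $M_n:=N_{x\upharpoonright(n+1)}$ satisfy the first assertion, and the trace of their heights is the range of $x$. Under the additional hypothesis each $Z_t$ is large, so we can choose $x$ by (S).
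\end{proof}

\begin{definition}\label{admissible}
A forcing $\q$ is \emph{admissible} if for all large regular $\theta$, all countable $M\prec H(\theta)$ with $\q\in M$, and all $p\in\q\cap M$, there is an $(M,\q)$-generic $q\le p$ such that, if $M$ is good, then $q$ forces that $M[\dot G]$ is good.

It is \emph{symmetrically admissible} if, given in addition an isomorphism $h$ from $M$ onto some $M'\prec H(\theta)$ with $h(\q)=\q$, there is such a $q$ which also forces $h[\dot G\cap M]\subseteq\dot G$.
\end{definition}

As with properness, it is enough to check this for one regular $\theta>2^{|\mathrm{trcl}(\q)|+\omega_1}$, since $H(\theta)$ then contains all subsets of $\q$ and all nice names for subsets of $\omega_1$. The second part of the definition is modelled on Shelah's properness isomorphism condition (\cite[Chapter VIII]{PIF}). Note that $h$ fixes every hereditarily countable member of $M$.

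\begin{proposition}\label{ccc}
Every c.c.c.\ forcing is admissible. It is symmetrically admissible if its conditions are hereditarily countable. In both cases we can take $q=p$.
\end{proposition}

\begin{proof}
Every condition is $(M,\q)$-generic, and every club in $M[G]$ contains a club in $M$. In the second case $h$ is the identity on $\q\cap M$.
\end{proof}

\begin{proposition}\label{omegaproper}
Assuming \textup{(S)}, every $\omega$-proper forcing is admissible.
\end{proposition}

\begin{proof}
Since $\q$ is proper, we need only consider a good $M$. Fix a sufficiently large regular $\lambda$ with $H(\lambda)\in M$. Apply Lemma \ref{chain} with $O=\delta_M$ and $y=(\q,p)$, and let $q\le p$ be $(M_n,\q)$-generic for all $n$. Then $q$ is $(M,\q)$-generic. If $q\in G$, then any club in $M[G]$ belongs to $M_n[G]$, and hence contains $\delta_{M_n}$, for all but finitely many $n$. So its trace is large.
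\end{proof}

The usual proof that $\q_{\vec c}$ is proper avoids $c_\delta$ whenever this is possible. We avoid $c_\delta$ only when doing so leaves a large trace.

\begin{proposition}\label{measuringforcing}
Assuming \textup{(S)}, every forcing $\q_{\vec c}$ is symmetrically admissible.
\end{proposition}

\begin{proof}
Let $M$, $h$, and $p=(x,E)$ be given, and let $\delta:=\delta_M$. We first find an open set $O\subseteq\delta$ and a club $E^*\in M$ such that:
\begin{enumerate}
\item $O\cap E^*$ is contained in $c_\delta$ or disjoint from $c_\delta$;
\item $O$ meets every club in $M$;
\item if $M$ is good, then $\tr_\delta(O\cap F)$ is large for every club $F\in M$.
\end{enumerate}
Let $U:=\delta\setminus c_\delta$. If $U$ satisfies (2) and (3), let $O:=U$ and $E^*:=\omega_1$. If $U$ is disjoint from a club $E^*\in M$, let $O:=\delta$. In the remaining case $M$ is good, and there is a club $E^*\in M$ such that $z:=\tr_\delta(U\cap E^*)$ is not large. Let $O:=\bigcup_{n\notin z}I^\delta_n$. Then $O\cap E^*\subseteq c_\delta$. For each club $F\in M$, the set $\tr_\delta(O\cap F)=\tr_\delta(F)\setminus z$ is large, because $\tr_\delta(F)$ is large and $z$ is not.

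Let $p_0:=(x,E\cap E^*)$, and fix a regular $\lambda>2^{2^{\omega_1}}$ with $H(\lambda)\in M$. Apply Lemma \ref{chain} to $O$ and $y=(\q_{\vec c},p_0)$ to obtain $\langle M_n:n<\omega\rangle$, with heights $\delta_n$. If $M$ is good, we arrange that $\{\delta_n:n<\omega\}$ has a large trace. List the dense open subsets of $\q_{\vec c}$ in $M$ as $\langle D_m:m<\omega\rangle$, and the nice names in $M$ for unbounded subsets of $\omega_1^V$ as $\langle\dot F_m:m<\omega\rangle$.

We define a descending sequence of conditions $p_n=(x_n,E_n)\in M_n$. Given $p_n$, let $k$ be such that $\delta_n\in I^\delta_k$, and fix $\xi<\delta_n$ with $(\xi,\delta_n]\subseteq O\cap I^\delta_k$. Working in $M_n$, extend $(x_n,E_n\setminus(\xi+1))$ to a condition $(x',E')$ such that for all $m\le n$:
\begin{itemize}
\item if $D_m\in M_n$, then $(x',E')\in D_m$;
\item if $\dot F_m\in M_n$, then $(x',E')$ forces some particular ordinal above $\xi$ into $\dot F_m$.
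\end{itemize}
These ordinals can be taken in $M_n$, so they lie in $I^\delta_k$. Since $\delta_n\in E'$, the pair $p_{n+1}:=(x'\cup\{\delta_n\},E')$ is a condition in $M_{n+1}$ below $(x',E')$. Observe that $x_{n+1}\setminus x_n\subseteq O\cap E^*$.

Now let
$$
q:=\Big(\bigcup_nx_n\cup\{\delta\},\ \bigcap_n\big(E_n\cap h(E_n)\big)\Big).
$$
By (1), $q$ is a condition. The clubs $E_n$ and $h(E_n)$ agree below $\delta$ and contain $\delta$. So $q$ extends both $p_n$ and $h(p_n)=(x_n,h(E_n))$, for every $n$. Thus $q$ is $(M,\q_{\vec c})$-generic, it forces that $\dot G\cap M$ is generated by the $p_n$'s, and it forces $h[\dot G\cap M]\subseteq\dot G$. Finally, $q$ forces that each $\tr_\delta(\dot F_m)$ contains all but finitely many members of $\tr_\delta(\{\delta_n:n<\omega\})$. So if $M$ is good, then $q$ forces that $M[\dot G]$ is good.
\end{proof}

\section{An Iteration Theorem}

The largeness of a trace consists of $\omega_1$ many requirements, whereas the construction of a generic condition at a limit stage has only $\omega$ many steps. We get around this by letting Cohen coordinates choose which interval a new club meets at each step. These coordinates are taken with finite support, so that no condition fixes more than finitely many of the choices.

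\begin{definition}
An \emph{interleaved iteration} is a forcing iteration $\langle\p_\beta,\dot\q_\alpha:\beta\le\nu,\ \alpha<\nu\rangle$ of separative forcings with largest elements such that:
\begin{enumerate}
\item for odd $\alpha$, $\dot\q_\alpha$ is $\Fn(\omega_1,\omega)$, and the $\alpha$-th coordinate of a condition is an actual member of this poset;
\item for even $\alpha$ (this includes limit ordinals), the $\alpha$-th coordinate of a condition is a $\p_\alpha$-name for a member of $\dot\q_\alpha$;
\item the allowed supports are the countable sets which contain only finitely many odd ordinals.
\end{enumerate}
\end{definition}

Conditions are ordered as usual, and we keep one name from each class of names which are forced to be equal. Separativity is no restriction, since we can replace the ordering of a forcing by the associated separative preorder. We write $G_\beta$ for the generic filter on $\p_\beta$, and $G(\alpha)$ for the generic filter on $\q_\alpha$.

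\begin{observation}\label{coordinates}
A condition $p\in\p_\beta$ belongs to $G_\beta$ if and only if $p(\alpha)^{G_\alpha}\in G(\alpha)$ for all $\alpha<\beta$. Any condition which forces this extends $p$.
\end{observation}

\begin{proof}
If $r$ forces that $p(\alpha)\in\dot G(\alpha)$ for all $\alpha$, then by separativity each $r\res\alpha$ forces $r(\alpha)\le p(\alpha)$. That is, $r\le p$. Both assertions follow.
\end{proof}

\begin{thm}\label{iteration}
Consider an interleaved iteration of length $\nu$ whose iterands are forced to be admissible. Let $\theta$ be large and regular, let $M\prec H(\theta)$ be a countable set containing the iteration, and let $p\in\p_\nu\cap M$. Then there is an $(M,\p_\nu)$-generic $q\le p$ such that, if $M$ is good, then $q$ forces that $M[\dot G_\nu]$ is good.

Suppose in addition that the iterands are forced to be symmetrically admissible, and that $h$ is an isomorphism from $M$ onto some $M'\prec H(\theta)$ which fixes the iteration and every ordinal in $M\cap\nu$. Then $q$ can also be chosen to force $h[\dot G_\nu\cap M]\subseteq\dot G_\nu$.
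\end{thm}

\begin{proof}
We prove both parts at once, letting $h$ be the identity in the first. The outline is that of Shelah's proof that countable support iterations preserve properness (see \cite{abraham}).

For $\gamma\in M\cap(\nu+1)$, call $q\in\p_\gamma$ \emph{correct} if it is $(M,\p_\gamma)$-generic, it forces $h[\dot G_\gamma\cap M]\subseteq\dot G_\gamma$, and, in case $M$ is good, it forces that $M[\dot G_\gamma]$ is good. Call a condition \emph{$\gamma$-pure} if its support consists of even ordinals $\ge\gamma$. We prove the following by induction on $\beta\le\nu$, for all $M$ and $h$ as above with $\beta\in M$.

\begin{itemize}
\item[$(*)_\beta$] Let $\gamma\le\beta$ be in $M$, let $q\in\p_\gamma$ be correct, and let $\dot p$ be a $\p_\gamma$-name which $q$ forces to be a $\gamma$-pure member of $\p_\beta\cap M$. Then there is a correct $q^+\in\p_\beta$ such that $q^+\res\gamma=q$, the rest of the support of $q^+$ consists of even ordinals in $M$, and $q^+$ forces $\dot p\in\dot G_\beta$.
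\end{itemize}

Given $p\in\p_\beta\cap M$, we can apply $(*)_\beta$ with $\gamma=0$ to the even part of $p$, and then attach the odd part of $p$ to $q^+$. By Observation \ref{coordinates}, this produces a correct extension of $p$. So $(*)_\nu$ implies the theorem.

\medskip

\emph{Successor stages.} The case $\gamma=\beta$ is trivial, so assume $\gamma<\beta=\alpha+1$. By the inductive hypothesis we may extend $q$ to a correct condition in $\p_\alpha$ which forces $\dot p\res\alpha\in\dot G_\alpha$. If $G_\alpha$ contains this condition, then $\tau^{G_\alpha}\mapsto h(\tau)^{G_\alpha}$ is an isomorphism from $M[G_\alpha]$ onto $M'[G_\alpha]$ which fixes $\q_\alpha$. For even $\alpha$, let $q^+(\alpha)$ name an extension of $p(\alpha)$ given by Definition \ref{admissible}. For odd $\alpha$, the trivial condition works by Proposition \ref{ccc}.

\medskip

\emph{Limit stages.} Let $\delta:=\delta_M$. Fix odd ordinals $\gamma_0<\gamma_1<\cdots$ in $M$ which are cofinal in $M\cap\beta$, with $\gamma\le\gamma_0$. Consider the pairs $(D,\dot E)\in M$, where $D\subseteq\p_\beta$ is dense open and $\dot E$ is a $\p_\beta$-name for an unbounded subset of $\omega_1^V$. List them as $\langle(D_n,\dot E_n):n<\omega\rangle$, with each pair appearing infinitely often.

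We define correct conditions $q_n\in\p_{\gamma_n}$, and $\p_{\gamma_n}$-names $\dot p_n$ for $\gamma_n$-pure members of $\p_\beta\cap M$. Obtain $q_0$ by applying $(*)_{\gamma_0}$ to $q$ and $\dot p\res\gamma_0$, and let $\dot p_0$ name $\dot p\res[\gamma_0,\beta)$.

Given $q_n$ and $\dot p_n$, work in $V[G_{\gamma_n}]$, where $q_n\in G_{\gamma_n}$. Define
\begin{align*}
R_n&:=\{u\in D_n: u\le p_n\text{ and }u\res\gamma_n\in G_{\gamma_n}\},\\
X_n&:=\{\eta<\omega_1:\text{some }u\in R_n\text{ forces }\eta\in\dot E_n\},\\
Z_n&:=\tr_\delta(X_n).
\end{align*}
The set $X_n$ belongs to $M[G_{\gamma_n}]$, and it is unbounded in $\omega_1$ by genericity. So $Z_n$ is infinite, and it is large if $M$ is good. For each $k\in Z_n$, use elementarity to choose $u_{n,k}\in R_n\cap M$ which forces $\dot E_n\cap I^\delta_k\ne\emptyset$.

Let $v_{n,k}\in M$ be the $\gamma_n$-pure condition whose coordinate at an even $\alpha>\gamma_n$ is a name for the following: it is $u_{n,k}(\alpha)$ if $u_{n,k}(\alpha)\le p_n(\alpha)$ holds in $\q_\alpha$, and it is $p_n(\alpha)$ otherwise. Thus $v_{n,k}(\alpha)\le p_n(\alpha)$ is forced by every condition.

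Now pass to $V[G_{\gamma_n+1}]$. Let $k_n$ be the value at $\delta$ of the generic function $\bigcup G(\gamma_n):\omega_1\to\omega$. Let $v_n:=v_{n,k_n}$ if $k_n\in Z_n$, and $v_n:=p_n$ otherwise.

By Proposition \ref{ccc}, $q_n$ is correct as a member of $\p_{\gamma_n+1}$. Apply $(*)_{\gamma_{n+1}}$, starting at $\gamma_n+1$, to obtain a correct $q_{n+1}$ which forces $\dot v_n\res\gamma_{n+1}\in\dot G_{\gamma_{n+1}}$. Let $\dot p_{n+1}$ name $\dot v_n\res[\gamma_{n+1},\beta)$. This completes the recursion.

Let $q^+$ be the union of the $q_n$'s, extended trivially to $\beta$. Its support is as required. Each coordinate in the support of $v_n$ lies in $M$, and hence in $[\gamma_m,\gamma_{m+1})$ for some $m\ge n$. At that coordinate $v_m$ extends $v_n$ and belongs to the generic filter. By Observation \ref{coordinates}, $q^+$ forces $\dot v_n\in\dot G_\beta$ for all $n$, and therefore $\dot p\in\dot G_\beta$.

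Suppose $q^+\in G_\beta$ and $u\in G_\beta\cap M$. Then $h(u)$ has the same support as $u$, and $h(u)\res\gamma_n=h(u\res\gamma_n)\in G_{\gamma_n}$ for all $n$. So $h(u)\in G_\beta$.

The remaining two properties of $q^+$ come from the next claim. Given $r\in\p_\beta$, say that $n$ is \emph{beyond $r$} if every odd ordinal of $M$ in the support of $r$ is less than $\gamma_n$. All but finitely many $n$ are beyond $r$.

\begin{claim}
Let $r\le q^+$ and let $n$ be beyond $r$. Suppose that some $s\le r\res\gamma_n$ in $\p_{\gamma_n}$ forces $k\in\dot Z_n$. Then $r$ is compatible with a member of $D_n\cap M$ which forces $\dot E_n\cap I^\delta_k\ne\emptyset$.
\end{claim}

To prove the claim, extend $s$ so that it decides $\dot u_{n,k}$ to be some $u\in M$. Form $r'$ from $r$ by making three changes. Replace $r\res\gamma_n$ by $s$. At each odd $\alpha\ge\gamma_n$ in the support of $u$, put $u(\alpha)$. Then add the pair $(\delta,k)$ to coordinate $\gamma_n$.

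The coordinates affected by the last two changes are odd ordinals of $M$ which are at least $\gamma_n$, so $r$ is trivial there. Also $\delta\notin\dom(u(\gamma_n))$, since $u\in M$. Hence $r'$ is a condition below $r$.

Suppose $r'\in G_\beta$. Then $u\res\gamma_n\in G_{\gamma_n}$ and $k_n=k$, so $v_{n,k}\in G_\beta$. We check by induction on $\alpha\ge\gamma_n$ that $u(\alpha)\in G(\alpha)$. For odd $\alpha$ this holds by the choice of $r'$. For even $\alpha$, we have $u\res\alpha\in G_\alpha$ by Observation \ref{coordinates}. As $u\le p_n$, it follows that $u(\alpha)\le p_n(\alpha)$ in $\q_\alpha$, so $u(\alpha)=v_{n,k}(\alpha)\in G(\alpha)$. Thus $u\in G_\beta$, and the claim is proved.

\medskip

Each $\dot Z_n$ is forced by $q_n$ to be non-empty, and each dense open set in $M$ is listed infinitely often. So the claim shows that $q^+$ is $(M,\p_\beta)$-generic. Since this applies to every $M$, the remark following $(*)_\beta$ shows that $\p_\beta$ is proper. In particular, it preserves $\omega_1$.

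Finally, assume that $M$ is good. Let $\dot E\in M$ be a name for a club, let $i<\omega_1$, and let $r_0\le q^+$. The sets $\dot Z_n$ are forced by $q^+$ to be large, and $\omega_1$ is preserved. So there are $r_1\le r_0$ and $j>i$ such that $r_1$ forces every $\dot Z_n\cap(a_j\setminus a_i)$ to be infinite.

Consider any $r\le r_1$ and $m<\omega$. Choose $n$ beyond $r$ with $\dot E_n=\dot E$. As $\dot Z_n$ is a $\p_{\gamma_n}$-name, there are $s\le r\res\gamma_n$ and $k>m$ in $a_j\setminus a_i$ such that $s$ forces $k\in\dot Z_n$. By the claim, some extension of $r$ forces $k\in\tr_\delta(\dot E)$. Hence $r_1$ forces that $\tr_\delta(\dot E)\cap(a_j\setminus a_i)$ is infinite. It follows that $q^+$ forces $M[\dot G_\beta]$ to be good.
\end{proof}

\begin{corollary}\label{failure}
If $\vec e$ is club guessing, then any interleaved iteration of admissible forcings is proper and forces that no club measures $\vec{\mathcal A}$.
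\end{corollary}

\begin{proof}
Properness is part of Theorem \ref{iteration}. Given a condition $p$ and a name $\dot D$ for a club, use Lemma \ref{goodexist} to find a good $M$ containing $p$, $\dot D$, and the iteration. Some extension of $p$ forces that $M[\dot G]$ is good, and Lemma \ref{unmeasured} applies.
\end{proof}

\section{The Consistency of Measuring and \textsf{MA} without Strong Measuring}

We now prove Theorem A. The chain condition is obtained by Shelah's argument with isomorphic models.

\begin{lemma}\label{cc}
Assume \textsf{CH}. An interleaved iteration of symmetrically admissible forcings of length $\nu\le\omega_2$ is $\omega_2$-c.c.
\end{lemma}

\begin{proof}
Let $\langle p_\xi:\xi<\omega_2\rangle$ be conditions. First assume that $0<\nu<\omega_2$, and fix a surjection $f:\omega_1\to\nu$. Choose countable $M_\xi\prec H(\theta)$ containing $p_\xi$, $f$, and the iteration. By \textsf{CH}, there are $\xi\ne\zeta$ and an isomorphism $h:M_\xi\to M_\zeta$ which sends $p_\xi$ to $p_\zeta$ and fixes $\vec e$, $\vec a$, $f$, and the iteration. Then $h$ fixes each member of $M_\xi\cap\nu=f[\delta_{M_\xi}]$. By Theorem \ref{iteration}, some extension of $p_\xi$ forces $p_\zeta\in\dot G_\nu$.

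Now assume that $\nu=\omega_2$. By \textsf{CH}, we may assume that the supports form a $\Delta$-system, whose root is contained in some $\beta<\omega_2$. Two of the conditions have compatible restrictions to $\beta$. Their supports are disjoint above $\beta$, so they are compatible.
\end{proof}

\begin{thm}
Assume $\diamondsuit$ and $2^{\omega_1}=\omega_2$. There is a proper $\omega_2$-c.c.\ forcing which forces \textsf{MA}, $2^\omega=\omega_2$, Measuring, and the failure of $\Measuring_{\omega_1}$ for clopen sets.
\end{thm}

\begin{proof}
Let $\vec e$ be club guessing. We define an interleaved iteration of length $\omega_2$. At an even successor ordinal $\alpha$, a bookkeeping function supplies a name for a subset of $\omega_1$. If this set codes a c.c.c.\ poset on $\omega_1$, we let $\q_\alpha$ be that poset. If it codes a sequence $\vec c$ of closed sets, we let $\q_\alpha$ be $\q_{\vec c}$. All other even iterands are trivial.

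The predecessor of such an $\alpha$ is odd, so (S) holds in $V[G_\alpha]$ by Lemma \ref{selection}. By Propositions \ref{ccc} and \ref{measuringforcing}, every iterand is symmetrically admissible. Thus each $\p_\beta$ is proper and $\omega_2$-c.c. Since $\omega_2^{\omega_1}=\omega_2$, it follows inductively that $\p_\beta$ has size at most $\omega_2$ and forces $2^{\omega_1}=\omega_2$. Moreover, every subset of $\omega_1$ in the final model appears at an intermediate stage. So the bookkeeping can be arranged to consider each such set cofinally often.

A club which measures $\vec c$ continues to do so at later stages, and hence Measuring holds in the final model. A poset which is c.c.c.\ in the final model is c.c.c.\ in each intermediate model containing it, and hence $\textsf{MA}_{\omega_1}$ holds. Therefore $2^\omega=\omega_2$ and \textsf{MA} holds. By Corollary \ref{failure}, no club measures $\vec{\mathcal A}$.
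\end{proof}

\begin{thm}
If there is a supercompact cardinal, then in some generic extension the forcing axiom for $\omega$-proper posets and Measuring hold, while $\Measuring_{\omega_1}$ fails for clopen sets.
\end{thm}

\begin{proof}
Let $\kappa$ be supercompact. After a small forcing we may assume that $\vec e$ is club guessing. Fix a Laver function $\ell:\kappa\to V_\kappa$. Define an interleaved iteration of length $\kappa$ by letting $\dot\q_\alpha:=\ell(\alpha)$ when $\alpha$ is even and $\ell(\alpha)$ is a $\p_\alpha$-name for a separative admissible forcing. The other even iterands are trivial. Then $\p_\kappa$ is proper, and it is $\kappa$-c.c.\ by a $\Delta$-system argument. In $V[G_\kappa]$, no club measures $\vec{\mathcal A}$ by Corollary \ref{failure}. Every real appears at an intermediate stage, so (S) holds by Lemma \ref{selection}.

Baumgartner's argument for the consistency of \textsf{PFA} gives the forcing axiom for admissible posets. Namely, let $\q\in V[G_\kappa]$ be separative and admissible, with a name $\dot\q$ which is forced to be so, and let $\langle D_i:i<\omega_1\rangle$ be dense sets. Choose $j:V\to N$ with critical point $\kappa$ and $j(\ell)(\kappa)=\dot\q$. We take $N$ closed enough to contain the restriction of $j$ to names for members of $\dot\q$, and to see that $\dot\q$ is forced to be admissible. Then $\p_\kappa*\dot\q$ is an initial segment of $j(\p_\kappa)$. Extend $G_\kappa$ to a generic filter $G'$ on $j(\p_\kappa)$, and lift $j$ to $V[G_\kappa]$. The set $j[G'(\kappa)]$ belongs to $N[G']$ and generates a filter on $j(\q)$ meeting each $j(D_i)$. By elementarity, some filter on $\q$ in $V[G_\kappa]$ meets each $D_i$.

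By Propositions \ref{omegaproper} and \ref{measuringforcing}, this axiom applies to all $\omega$-proper posets and to all the posets $\q_{\vec c}$.
\end{proof}

In both models \textsf{CH} fails, so Strong Measuring fails.

\section{Clopen Measuring and the Size of the Continuum}

We turn to Theorem B. The forcing is a finite support iteration with side conditions, a method due to Asper\'o and Mota (\cite{AMcons}, \cite{AMgen}), and its clubs are added with finite conditions in the manner of Baumgartner. Our side conditions are simply countable sets of coordinates. Models of the same height $\delta$ must agree on how the clopen subsets of $\delta$ are to be measured. We ensure this by building an increasing chain of ultrafilters for each $\delta$ along the iteration.

Assume $V=L$, and fix a regular $\kappa\ge\omega_2$. Recall that an ordinal $\rho$ is \emph{indecomposable} if it is a power of $\omega$. In that case, a finite union of sets of ordinals of order type less than $\rho$ has order type less than $\rho$. Part (2) of the next lemma is a form of strong club guessing in $L$ (see \cite{ishiu}).

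\begin{lemma}\label{inL}
There are a function $o$ from $\omega_1$ to the countably infinite indecomposable ordinals and a ladder system $\vec e$ such that for every suitable $M$ with height $\delta$:
\begin{enumerate}
\item $\ot(M\cap\mathrm{Ord})<o(\delta)$, and $o(\eta)<\delta$ for all $\eta<\delta$;
\item every club in $M$ contains $e_\delta(n)$ for all but finitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $o(\eta):=\omega^{\rho+1}$, where $\rho$ is least such that $\eta$ is countable in $L_\rho$. This function is definable, so it belongs to every suitable set. The transitive collapse of a suitable set of height $\delta$ is some $L_\mu$ in which $\delta$ is uncountable. So $\mu<o(\delta)$, which proves (1).

For a fixed $\delta$, consider the clubs of $\delta$ which belong to one of these collapses. There are countably many of them. They are closed under finite intersections, since the collapses are linearly ordered by inclusion. Choose $e_\delta$ with range almost contained in each of them.
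\end{proof}

By recursion on $\beta\le\kappa$ we define a poset $\p_\beta$, and $\p_\beta$-names $\dot U^\beta_\delta$ for non-principal ultrafilters on $\omega$, for $\delta\in\omega_1\cap\Lim$. For even $\alpha<\kappa$, a bookkeeping function will supply a $\p_\alpha$-name $\dot\q_\alpha$ for a c.c.c.\ poset on an ordinal less than $\kappa$. Odd coordinates add clubs. All names occurring in conditions are nice names.

\begin{definition}
A condition in $\p_\beta$ is a pair $p=(Z^p,w^p)$ satisfying the following.
\begin{enumerate}
\item For $0<\eta<\omega_1$, $Z^p(\eta)$ is a set of odd ordinals less than $\beta$, of order type less than $o(\eta)$. It is empty for all but finitely many $\eta$. We write $C^p_\alpha:=\{\eta:\alpha\in Z^p(\eta)\}$.
\item $w^p$ is a finite partial function on $\beta$.
\item For $\alpha<\beta$, the pair $p\res\alpha$, obtained by intersecting each $Z^p(\eta)$ with $\alpha$ and restricting $w^p$ to $\alpha$, is in $\p_\alpha$.
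\item For even $\alpha\in\dom(w^p)$, $w^p(\alpha)$ is a $\p_\alpha$-name for a member of $\dot\q_\alpha$.
\item For odd $\alpha\in\dom(w^p)$, $w^p(\alpha)$ is a finite set of objects of two kinds.
\begin{enumerate}
\item A \emph{gap} is an interval $(\xi,\eta]$ of countable ordinals disjoint from $C^p_\alpha$.
\item A \emph{promise} is a triple $(\xi,\delta,\dot A)$, where $\xi<\delta\in\omega_1\cap\Lim$, $\dot A$ is a $\p_\alpha$-name for a clopen subset of $\delta$, and $p\res\alpha$ forces that $e_\delta^{-1}[\dot A]\in\dot U^\alpha_\delta$ and $C^p_\alpha\cap(\xi,\delta)\subseteq\dot A$.
\end{enumerate}
\end{enumerate}
Let $q\le p$ if $Z^p(\eta)\subseteq Z^q(\eta)$ for all $\eta$, $\dom(w^p)\subseteq\dom(w^q)$, $w^p(\alpha)\subseteq w^q(\alpha)$ for odd $\alpha\in\dom(w^p)$, and $q\res\alpha$ forces $w^q(\alpha)\le w^p(\alpha)$ for even $\alpha\in\dom(w^p)$.
\end{definition}

If $p\in\p_\beta$ and $s\le p\res\alpha$ in $\p_\alpha$, then $s$ and $p$ have a common extension $s\wedge p$. It is given by the sets $Z^s(\eta)\cup Z^p(\eta)$ and the function $w^s\cup w^p\res[\alpha,\beta)$. Thus $\p_\alpha$ is a regular suborder of $\p_\beta$.

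In $V[G_\beta]$, let $Z_\beta(\eta):=\bigcup_{p\in G_\beta}Z^p(\eta)$, and for odd $\alpha<\beta$ let $C_\alpha:=\bigcup_{p\in G_\beta}C^p_\alpha$. Whenever $\alpha\notin Z^p(\eta)$, we can add a gap $(\xi,\eta]$ to $p$ at $\alpha$. It follows that each $C_\alpha$ is closed, and that for any set $Y\in V$ of odd ordinals less than $\beta$,
\begin{equation}\tag{$\dagger$}
p\Vdash Y\subseteq\dot Z_\beta(\eta)\quad\text{if and only if}\quad Y\subseteq Z^p(\eta).
\end{equation}

It remains to define the ultrafilters. A \emph{$\delta$-sequence} is a sequence $\vec Y=\langle Y_n:n<\omega\rangle\in V$ of sets of odd ordinals less than $\kappa$, with $\ot(Y_n)<o(e_\delta(n))$ for all $n$. In $V[G_\beta]$, call $\vec Y$ \emph{$\beta$-active} if $\bigcup_nY_n\cap\beta\subseteq Z_\beta(\delta)$, and let
$$
B_\beta(\vec Y):=\{n<\omega:Y_n\cap\beta\subseteq Z_\beta(e_\delta(n))\}.
$$
Let $U^\beta_\delta$ be a non-principal ultrafilter which includes $U^\alpha_\delta$ for all $\alpha<\beta$, and contains $B_\beta(\vec Y)$ for all $\beta$-active $\delta$-sequences $\vec Y$. The next two lemmas show that the recursion can always be continued.

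Let $\alpha$ be odd and $p\res\alpha\in G_\alpha$. In $V[G_\alpha]$, say that $\eta$ is \emph{safe for $p$ at $\alpha$} if it lies in no gap in $w^p(\alpha)$, and $\eta\in A$ for every promise $(\xi,\delta',\dot A)\in w^p(\alpha)$ with $\xi<\eta<\delta'$. Here $w^p(\alpha)$ is read as empty if it is undefined.

\begin{lemma}\label{safe}
If $\delta\in C^p_\alpha$ is a limit ordinal and $p\res\alpha\in G_\alpha$, then in $V[G_\alpha]$ there is a clopen set $A\subseteq\delta$ with $e_\delta^{-1}[A]\in U^\alpha_\delta$, all of whose members are safe for $p$ at $\alpha$.
\end{lemma}

\begin{proof}
No gap in $w^p(\alpha)$ contains $\delta$, so each gap misses a final segment of $\delta$. A promise $(\xi,\delta',\dot A')$ with $\delta'<\delta$ or $\xi\ge\delta$ imposes nothing on some final segment of $\delta$. If $\xi<\delta<\delta'$, then $\delta$ belongs to the open set $A'$, and hence so does a final segment of $\delta$. Let $A$ be the intersection of these finitely many final segments with the sets $A'$ for which $\delta'=\delta$.
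\end{proof}

\begin{lemma}\label{filters}
For each $\beta$ and $\delta$, $\p_\beta$ forces that there is an ultrafilter $U^\beta_\delta$ as described.
\end{lemma}

\begin{proof}
This is trivial for $\beta=0$. The earlier ultrafilters form a chain. The termwise union of two $\beta$-active $\delta$-sequences is another, and $B_\beta$ turns unions into intersections. So it suffices to consider a condition $p\in\p_\beta$ which forces that $\vec Y$ is $\beta$-active and $\dot B\in\dot U^\gamma_\delta$, where $\gamma<\beta$ and $\dot B$ is a $\p_\gamma$-name. Given $m<\omega$, we find an extension of $p$ which forces some $n>m$ into $\dot B\cap B_\beta(\vec Y)$.

By $(\dagger)$, $\bigcup_nY_n\cap\beta\subseteq Z^p(\delta)$. Fix $\alpha$ with $\gamma\le\alpha<\beta$ and $\dom(w^p)\subseteq\alpha+1$, and let $G_\alpha$ contain $p\res\alpha$. Then $\vec Y$ is $\alpha$-active. If $\alpha\in Z^p(\delta)$, let $A$ be as in Lemma \ref{safe}, and otherwise let $A:=\delta$. The set $B\cap B_\alpha(\vec Y)\cap e_\delta^{-1}[A]$ is in $U^\alpha_\delta$, so it contains some $n>m$. Fix $s\le p\res\alpha$ which forces this.

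Let $q$ be obtained from $s\wedge p$ by adding $Y_n\cap[\alpha,\beta)$ to the set at $e_\delta(n)$. The only coordinate in $[\alpha,\beta)$ which can carry gaps or promises is $\alpha$. If $\alpha\in Y_n$, then $\alpha\in Z^p(\delta)$, so $s$ forces that $e_\delta(n)$ is safe there. Hence $q$ is a condition, and it forces $n\in\dot B\cap B_\beta(\vec Y)$.
\end{proof}

\begin{lemma}\label{cc2}
Each $\p_\beta$ is $\omega_2$-c.c.
\end{lemma}

\begin{proof}
The proof is by induction. If $\alpha$ is even, then $\p_{\alpha+1}$ is equivalent to $\p_\alpha*\dot\q_\alpha$. If $\alpha$ is odd, then two conditions $p,q\in\p_{\alpha+1}$ with $C^p_\alpha=C^q_\alpha$ and compatible restrictions to $\alpha$ are compatible, and there are only $\omega_1$ many possibilities for $C^p_\alpha$.

Let $\beta$ be a limit ordinal, and consider $\omega_2$ many conditions $p$. By \textsf{CH}, we may assume that the countable sets $S_p:=\dom(w^p)\cup\bigcup_\eta Z^p(\eta)$ form a $\Delta$-system with root $R$, and that $\dom(w^p)\cap R$ is a fixed finite set. Let $\gamma<\beta$ be above this finite set. Two of the conditions, $p$ and $q$, have compatible restrictions to $\gamma$. As $\dom(w^p)\setminus\gamma$ is disjoint from $S_q$, and vice versa, $p$ and $q$ are compatible.
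\end{proof}

It follows inductively that $|\p_\beta|\le\kappa$. Let $\theta_\beta:=\kappa^{+(\beta+2)}$. A \emph{$\beta$-model} is a countable $M\prec H(\theta_\beta)$ which contains $\kappa$ and the construction up to $\p_\beta$. If $\alpha\in M\cap\beta$, then $H(\theta_\alpha)\in M$ and $M\cap H(\theta_\alpha)$ is an $\alpha$-model. Say that $p$ \emph{covers $M$ below $\alpha$} if $Z^p(\delta_M)$ contains all odd ordinals in $M\cap\alpha$.

\begin{proposition}\label{proper}
Let $\beta\le\kappa$.
\begin{enumerate}
\item If $M$ is a $\beta$-model and $p\in\p_\beta$ covers $M$ below $\beta$, then $p$ is $(M,\p_\beta)$-generic.
\item If $\beta<\kappa$, $M$ is a $(\beta+1)$-model of height $\delta$, and $p\in\p_\beta$ covers $M$ below $\beta$, then $p$ forces that $e_\delta^{-1}[E]\in\dot U^\beta_\delta$ for every club $E\subseteq\omega_1$ in $M[\dot G_\beta]$.
\end{enumerate}
\end{proposition}

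\begin{proof}
We first show that (1) implies (2) for the same $\beta$. Let $\dot E\in M$ be a nice name for a club. In $M$, fix a continuous $\in$-chain $\langle N_\xi:\xi<\omega_1\rangle$ of $\beta$-models containing $\dot E$. By Lemma \ref{inL}(2), there is $n_0$ such that $N_{e_\delta(n)}$ has height $e_\delta(n)$ for all $n\ge n_0$. For such $n$, let $Y_n$ be the set of odd ordinals in $N_{e_\delta(n)}\cap\beta$. Let $Y_n:=\emptyset$ for $n<n_0$. By Lemma \ref{inL}(1), $\vec Y$ is a $\delta$-sequence.

Suppose $p\in G_\beta$. Each $Y_n$ is contained in $M$, so $\vec Y$ is $\beta$-active and $B_\beta(\vec Y)\in U^\beta_\delta$. If $n\ge n_0$ is in $B_\beta(\vec Y)$, then by $(\dagger)$ some member of $G_\beta$ covers $N_{e_\delta(n)}$ below $\beta$. By (1), that condition is generic for $N_{e_\delta(n)}$, and hence $e_\delta(n)\in E$.

We now prove (1) by induction on $\beta$. The poset $\p_0$ is trivial. The step from an even $\alpha$ to $\alpha+1$ holds because $\dot\q_\alpha$ is forced to be c.c.c. In the other cases, let $\delta:=\delta_M$, let $D\in M$ be dense open, and let $r\le p$ be in $D$. We find a member of $D\cap M$ which is compatible with $r$.

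\medskip

\emph{Case 1: $\beta=\alpha+1$, where $\alpha$ is odd.} Let $G_\alpha$ contain $r\res\alpha$. By the inductive hypothesis, $M[G_\alpha]\cap V=M$. Since $\alpha\in M$, we have $\delta\in C^r_\alpha$. Let $A$ be given for $r$ by Lemma \ref{safe}, and let $x:=C^r_\alpha\cap\delta$. Define
$$
R:=\{u\in D:u\res\alpha\in G_\alpha\text{ and }x\subseteq C^u_\alpha\},
$$
which is in $M[G_\alpha]$. For every $\xi<\delta$ there is $u\in R$ such that $C^u_\alpha\setminus x$ lies above $\xi$, namely $r$. By elementarity the same holds for every $\xi<\omega_1$. Let $E$ be the set of limit ordinals $\eta$ such that for all $\xi<\eta$, there is $u\in R$ with $C^u_\alpha\setminus x\subseteq(\xi,\eta)$. Then $E$ is a club in $M[G_\alpha]$.

By (2) for $\alpha$, there is $n$ such that $\eta:=e_\delta(n)$ is in $E\cap A$. Fix $\xi<\eta$ with $(\xi,\eta]\subseteq A$, and then $u\in R\cap M$ with $C^u_\alpha\setminus x\subseteq(\xi,\eta)$. Every point of $C^u_\alpha$ is safe for $r$ at $\alpha$. Every point of $C^r_\alpha$ is safe for $u$ at $\alpha$, because it is either in $C^u_\alpha$ or at least $\delta$, and the gaps and promises of $u$ concern only ordinals less than $\delta$.

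Fix $s\in G_\alpha$ below $r\res\alpha$ and $u\res\alpha$ which forces these facts. Extend $s$ at coordinate $\alpha$ by the points $C^r_\alpha\cup C^u_\alpha$ and the set $w^r(\alpha)\cup w^u(\alpha)$. The result is a condition below $r$ and $u$.

\medskip

\emph{Case 2: $\beta$ is a limit ordinal.} Let $\mu:=\sup(M\cap\beta)$, and fix $\gamma\in M\cap\beta$ above $\dom(w^r)\cap\mu$. Let $G_\gamma$ contain $r\res\gamma$, so that $M[G_\gamma]\cap V=M$. Let $T:=\bigcup_{\eta<\delta}Z^r(\eta)$. By Lemma \ref{inL}(1) and the indecomposability of $\delta$, $\ot(T)<\delta$. Let $R:=\{u\in D:u\res\gamma\in G_\gamma\}$.

We claim that there is $u\in R\cap M$ such that $\dom(w^u)\setminus\gamma$ is disjoint from $T$. If $\mu=\beta$, then $\dom(w^r)\subseteq\gamma$, and the claim follows by elementarity. Suppose that $\mu<\beta$. Then $\beta$ has uncountable cofinality in $V[G_\gamma]$. For each $\rho\in M\cap\beta$, the condition $r$ witnesses that some $u\in R$ satisfies $\dom(w^u)\cap[\gamma,\rho)=\emptyset$. By elementarity, this is true for every $\rho<\beta$. So $M[G_\gamma]$ contains a sequence $\langle u_\xi:\xi<\omega_1\rangle$ of members of $R$ such that each set $\dom(w^{u_\xi})\setminus\gamma$ lies above all the earlier ones. Since $\ot(T)<\delta$, one of the first $\delta$ of these sets misses $T$. The corresponding $u_\xi$ is in $M$, which proves the claim.

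Fix $s\in G_\gamma$ below $r\res\gamma$ and $u\res\gamma$. Define $q$ by
$$
Z^q(\eta):=Z^s(\eta)\cup Z^r(\eta)\cup Z^u(\eta),\qquad w^q:=w^s\cup w^r\res[\gamma,\beta)\cup w^u\res[\gamma,\beta).
$$
If $\alpha\in\dom(w^r)\setminus\gamma$, then $\alpha\notin M$. So $\alpha\notin\dom(w^u)$ and $C^q_\alpha=C^r_\alpha$. If $\alpha\in\dom(w^u)\setminus\gamma$, then $\alpha\notin T$. So the points of $C^q_\alpha\setminus C^u_\alpha$ are at least $\delta$, and they violate no gap or promise of $u$. By induction on the coordinates, $q$ is a condition below $r$ and $u$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $M$ be a $\kappa$-model and $p\in\p_\kappa\cap M$. By Lemma \ref{inL}(1), we can put the odd ordinals of $M\cap\kappa$ into $Z^p(\delta_M)$. This violates no gap or promise, since these concern only ordinals less than $\delta_M$. By Proposition \ref{proper}(1), $\p_\kappa$ is proper, and by Lemma \ref{cc2} it is $\omega_2$-c.c.

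We have $\p_\kappa=\bigcup_{\beta<\kappa}\p_\beta$, so every bounded subset of $\kappa$ in $V[G_\kappa]$ appears at an intermediate stage. Since $\kappa^{<\kappa}=\kappa$, there are $\kappa$ many nice names for such sets. The usual bookkeeping at the even stages therefore gives $\textsf{MA}_\lambda$ for all $\lambda<\kappa$, and $2^\omega=\kappa$.

Let $\alpha$ be odd. The closed set $C_\alpha$ is unbounded, since any ordinal above the gaps and promises of a condition can be added to it. Let $A\in V[G_\alpha]$ be a clopen subset of a countable limit ordinal $\delta$. One of $A$ and $\delta\setminus A$ has its preimage under $e_\delta$ in $U^\alpha_\delta$. Let $\dot A'$ be a name for that one. Any condition $p$ can be extended by a promise $(\xi,\delta,\dot A')$ at $\alpha$, where $\xi<\delta$ is above $C^p_\alpha\cap\delta$. So if $\delta$ is a limit point of $C_\alpha$, then $C_\alpha\cap\delta$ measures $A$.

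Now let $\vec{\mathcal C}\in V[G_\kappa]$ be a sequence of families of fewer than $\kappa$ many clopen sets. As $\kappa>\omega_1$ is regular, all of these sets belong to $V[G_\alpha]$ for a single odd $\alpha<\kappa$. Then $C_\alpha$ measures $\vec{\mathcal C}$. Hence Clopen Strong Measuring holds.

Finally, consider a condition $p$ and a nice name $\dot E$ for a club. Both belong to some stage $\beta<\kappa$. Choose a $(\beta+1)$-model $M$ containing them, and extend $p$ to cover $M$ below $\beta$. By Proposition \ref{proper}(2), this extension forces that $\dot E$ contains infinitely many points of the ladder at $\delta_M$. So $\vec e$ witnesses Very Weak Club Guessing.
\end{proof}

\bigskip

The ultrafilters in this construction concentrate on ladders, and this is why Measuring fails in the resulting model. Two problems remain.

\begin{question}
Is Measuring consistent with \textsf{MA} and $2^\omega>\omega_2$?
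\end{question}

\begin{question}
Under \textsf{MA}, do Measuring and Clopen Strong Measuring together imply Strong Measuring?
\end{question}

\end{document}
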